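\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Sums of iterates of the weakly kicked web map:\\ Cauchy limit and finite-time $q$-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the distribution of the sum $y$ of $N$ centered iterates of the web map, for small values of its parameter $K$. Numerical work has described this distribution as a $q$-Gaussian with $q=1.935$. We prove that, when $K\to0$ and $NK\to\infty$ in any manner, $y/\ln(NK)$ converges to an equal mixture of a point mass at zero and a Cauchy distribution ($q=2$) of scale $2/3$. For fixed small $K$, we obtain the exact limit on the KAM circles, both for the web map and for the standard map. Up to exponentially long times, we also prove that the probability of $|y|>t$ is asymptotic to $(2/3\pi)\ln(NK/t)/t$, with explicit error terms. The logarithm produces an apparent index below 2, which approaches 2 at the rate $1/\ln(NK)$. At the published run lengths, its leading term is close to the reported value.
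\end{abstract}

\maketitle

\section{Introduction}

Close to integrability, the phase space of an area-preserving map is mostly filled by invariant closed curves, the KAM circles. On each of them the motion is a rigid rotation in a suitable angle. There is no mixing, and sums of iterates need not obey the central limit theorem. One may then ask which distribution replaces the Gaussian when the initial condition is chosen at random.

An answer has been proposed within $q$-statistics \cite{Tsallis}, in terms of the $q$-Gaussian densities, proportional to $[1+(q-1)By^2]^{-1/(q-1)}$. Tirnakli and Borges found $q=1.935$ numerically in the regular regions of the standard map \cite{TB}. Ruiz, Tirnakli, Borges and Tsallis found the same value for the web map at small $K$, and took this as a sign of universality \cite{RTBT}. It has since been reported for the Harper map, for generalized standard maps \cite{TTC}, and for the integrable standard map \cite{TT}.

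On the rigorous side, Kesten proved that sums of a sawtooth or of a centered indicator over a uniformly random rotation, divided by $\ln N$, converge to a Cauchy distribution \cite{Kesten}. Bountis, Veerman and Vivaldi deduced that $q=2$ for the integrable standard map \cite{BVV}, and Borda evaluated Kesten's constant for indicators \cite{Borda}. Dolgopyat and Fayad derived Cauchy laws in higher dimension from a Poisson limit for small denominators \cite{DF}. Recently, Lorenzo-Laguno treated logarithmic singularities, allowing a smooth density of rotation numbers \cite{LL}. Two questions were left open in Ref.~\cite{BVV}: the distribution obtained by averaging over the KAM circles of a perturbed map, and the discrepancy between $2$ and $1.935$.

Here we take up both questions. For the web map, with initial conditions uniform on the whole torus, we prove that $y/\ln(NK)$ converges to a mixture of a point mass and a Cauchy law (Theorem~\ref{th:limit}). We also find the limit at fixed $K$ on the KAM circles of both maps. We then obtain the tails of $y$ in the entire range between the scales $\ln(NK)$ and $NK$ (Theorem~\ref{th:tail}), and deduce the finite-time correction to $q=2$. Kesten's theorem does not suffice for this. The rotation numbers of the web map lie in an arc of length of order $K$ around $1/4$, which shrinks in the limit, and the tails involve events whose probability tends to zero.

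In Section~\ref{sec:reg} we reduce $y$ to a sum over a rotation. In Section~\ref{sec:rot} we prove a limit law and a tail formula for rotations drawn from a shrinking arc. Section~\ref{sec:lim} gives the limit distributions of the maps, and Section~\ref{sec:q} gives the tails and the apparent $q$-index. The last section collects our conclusions.

\section{Regular motion}\label{sec:reg}

We consider the web map
\begin{equation}
T(u,v)=(v,\,-u-K\sin v)\pmod{2\pi},\qquad K>0,
\end{equation}
and, with $(u_n,v_n)=T^n(u_0,v_0)$ and $u_n\in[0,2\pi)$, the variable
\begin{equation}
y=\sum_{n=0}^{N-1}(u_n-\pi).
\end{equation}
The initial condition is distributed according to the normalized area $\PP$. This is the variable of Ref.~\cite{RTBT}, with the empirical mean of $u$ replaced by its exact value. We write $a\lesssim b$ for $a=O(b)$, and $e(x)=e^{2\pi ix}$.

The map is close to the quarter turn $R(u,v)=(v,-u)$, and it commutes with the reflection $z\mapsto-z$. The map
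\[
U=-T^2:\ (u,v)\mapsto\big(u+K\sin v,\ v-K\sin(u+K\sin v)\big)
\]
agrees up to $O(K^2)$ with the time-$K$ flow of $\dot u=\sin v$, $\dot v=-\sin u$. This flow has the Hamiltonian $\HH_0=-\cos u-\cos v$, familiar from the theory of stochastic webs \cite{Zas}. Its orbits fill two cells of equal area, centered at $(0,0)$ and $(\pi,\pi)$. At energy $E$, the variable $s=(u+v)/2$ obeys $\dot s^2=m-\sin^2s$ with $m=1-E^2/4$. Hence the period is
\begin{equation}\label{eq:period}
\tau_0(E)=4\int_0^{\pi/2}\frac{d\phi}{\sqrt{1-m\sin^2\phi}},\qquad \tau_0'(E)\ne0\quad(0<|E|\le2).
\end{equation}

Take the open square of side $2\pi$ around either center, and let $\tilde u$ be the horizontal displacement from that center. We call a closed curve in this square a \emph{symmetric circle} if it has a clockwise angle $x\in\mathbb R/\mathbb Z$ with the following properties:
\begin{itemize}
\item the map, lifted so as to fix the center, acts as $x\mapsto x+\alpha$;
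\item the reflection through the center acts as $x\mapsto x+1/2$;
\item if the center is the origin, then $\operatorname{sgn}\tilde u=\chi(x)$, where $\chi(x)=\operatorname{sgn}\sin2\pi x$.
\end{itemize}
On such a circle, $\tilde u_{n+1}+\tilde u_{n-1}=-K\sin u_n$, so that $2\sum\tilde u_n=-K\sum\sin u_n+O(1)$. Moreover, $u-\pi$ equals $\tilde u-\pi\operatorname{sgn}\tilde u$ around the origin and $\tilde u$ around $(\pi,\pi)$. Writing $S_Nf=\sum_{n<N}f(x+n\alpha)$, we obtain
\begin{equation}\label{eq:red}
y=-\pi\iota\,S_N\chi-\tfrac K2\,S_Ng+O(1),\qquad g(x)=\sin u(x),
\end{equation}
with $\iota=1$ around the origin and $\iota=0$ around $(\pi,\pi)$. Since $g(x+1/2)=-g(x)$, only odd harmonics occur in $g$. On circles of bounded length $g$ has bounded variation, so $|\hat g(k)|\lesssim1/|k|$.

We use Eq.~(\ref{eq:red}) in two ways. The first is valid for all times, on most of the torus.

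\begin{lemma}\label{lem:kam}
Let $\varepsilon>0$. For small $K$ there are sets $\mathcal K_0$ and $\mathcal K_1$, around $(0,0)$ and $(\pi,\pi)$, each of measure larger than $1/2-\varepsilon$. They are unions of smooth symmetric circles of bounded length with Diophantine $\alpha$, and $x$ is uniform on each circle. On each set, $(\alpha-1/4)/K$ has a uniformly bounded density supported in $[-1,1]$. As $K\to0$, this density converges in $L^1$ to a density of bounded variation.
\end{lemma}

\begin{proof}
We use the KAM theorem for small twists, in the form due to Shang \cite{Shang}, which builds on P\"oschel's work \cite{Poschel}. Let $U(I,\theta)=(I,\theta+K\omega(I))+O(K^2)$ be exact symplectic and analytic on a fixed complex neighborhood of a closed annulus, with $\omega'\neq0$. Then, on a closed set of actions whose complement has measure $o(1)$ as $K\to0$,
\[
U\Psi_K(I,\theta)=\Psi_K(I,\theta+K\omega_K(I)).
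\]
Here $K\omega_K(I)$ is Diophantine, $\Psi_K$ and $\omega_K$ are smooth in the sense of Whitney, and $\Psi_K\to\mathrm{id}$, $\omega_K\to\omega$ in $C^1$.

By Eq.~(\ref{eq:period}), this applies with $\omega=\pm1/\tau_0$ on an annulus that fills all but $\varepsilon/2$ of a cell. Let $\Gamma$ be one of the resulting curves. The curves $T\Gamma$ and $-\Gamma$ surround the center and enclose the same area as $\Gamma$, so they meet $\Gamma$. All three are minimal sets of $U$, so they coincide. A continuous map that commutes with an irrational rotation is a rotation. Thus the reflection is the half turn, and $T$, being close to $R$, is the rotation by $\alpha=1/4+K\omega_K/2$.

The curve $\Gamma$ is $C^1$-close to a level curve of $\HH_0$, so it crosses $\tilde u=0$ exactly twice. It is therefore a symmetric circle. Invariance of area and unique ergodicity make $x$ uniform on it. The statements on the density follow from the $C^1$ convergence and $\omega'\ne0$.
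\end{proof}

For the tails we cannot discard a set of fixed measure. We use instead an integrable approximation on the whole torus.

\begin{lemma}\label{lem:int}
There is $c_0>0$ such that, for small $K$, there is an area-preserving map $\Phi$ with the following properties.

(a) Up to a null set, the torus consists of two cells of measure $1/2+O(K^{1/2})$, one around each center, foliated by symmetric circles of $\Phi$ of bounded length. In each cell, $x$ is uniform and $\alpha$ has a density supported in $|\alpha-1/4|\le K$, whose supremum and total variation are $O(1/K)$.

(b) For $N\le e^{c_0/K}$, the sum $y$ of the true map satisfies Eq.~(\ref{eq:red}), with the variables $x,\alpha$ of $\Phi$, outside a set of measure $O(N^{-2})$.
\end{lemma}

\begin{proof}
\emph{Averaging.} We follow Neishtadt's iteration \cite{Neishtadt}, keeping track of the symmetries. Let $X(z,t)$ be the 2-periodic vector field equal to $K(\sin v,0)$ for $0\le t<1$ and to $K(0,-\sin u)$ for $1\le t<2$. Then $T$ is its flow from time 0 to time 1, followed by $R$. The field has a Hamiltonian on the torus, is odd in $z$, and satisfies $X(z,t+1)=R^{-1}X(Rz,t)$.

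Suppose that a field $Y(z)+Z(z,t)$ of size $O(K)$ is given in a complex strip, and that both terms have these three properties. Let $\bar Z$ be the time average of $Z$, and $W$ the zero-mean time primitive of $Z-\bar Z$. They have the same properties. Change variables by the time-one flow of $W(\cdot,t)$. By Cauchy's estimates, the new field is $Y+\bar Z+Z'$, with $\|Z'\|\lesssim K\|Z\|/d$ in a strip narrower by $d$, provided $d$ exceeds a large multiple of $\|Z\|$.

One step with $d$ of order one gives $\|Z\|\lesssim K^2$. Each further step, with $d$ a large multiple of $K$, halves $\|Z\|$, and a number of order $1/K$ of such steps is possible. The total change of variables $B_t=\mathrm{id}+O(K)$ is odd and satisfies $B_{t+1}=R^{-1}B_tR$. The final autonomous field is $K/2$ times that of an $R$-invariant Hamiltonian $\hat\HH=\HH_0+O(K)$. With $\HH=\hat\HH\circ B_0^{-1}$ and $\phi^s$ the flow of $\HH$, we get, for some $c_1>0$,
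\begin{equation}\label{eq:nf}
T=\Phi+O(e^{-c_1/K}),\qquad \Phi=(B_0RB_0^{-1})\circ\phi^{K/2}.
\end{equation}
Also $\HH=\HH_0+O(K)$ in a fixed complex strip.

\emph{Geometry.} Since $\HH$ is even, the four points with $u,v\in\{0,\pi\}$ are critical. By $C^2$-closeness to $\HH_0$, they are nondegenerate and there are no others. The map $B_0RB_0^{-1}$ exchanges the two saddles, so we may normalize their common energy to zero. The cells $\{\HH<0\}$ and $\{\HH>0\}$ are then discs foliated by closed level curves of bounded length. Their measures are $1/2+O(K\ln(1/K))$.

The functions $\HH(0,v)$ and $\HH(\pi,v)$ are even in $v$ and, by $C^2$-closeness, strictly increasing on $[0,\pi]$. The first ends at zero and the second starts at zero. Hence the curves of negative energy avoid $u=\pi$ and cross $u=0$ exactly twice, while those of positive energy avoid $u=0$. The same holds for $v$.

Let $\tau(E)$ be the period, and take time divided by period as the angle. The map $B_0RB_0^{-1}$ commutes with the flow and has order four, and its square is the reflection. By continuity from the center, it is the quarter turn on every curve. So the level curves are symmetric circles of $\Phi$, with $\alpha=1/4\pm K/(2\tau(E))$.

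\emph{Density.} The area element is $\tau\,dE\,dx$. The density of $\alpha$ is thus proportional to $\tau^3/(K|\tau'|)$, as long as $\tau'\ne0$. Away from $E=0$, the function $\tau$ converges to $\tau_0$ in $C^2$ as $K\to0$. By the Morse lemma, this holds up to the extremal energies, once these are matched.

Near a saddle, the analytic Morse lemma gives coordinates with $\HH=\xi\eta$ and area form $\rho\,d\xi\,d\eta$, uniformly in $K$. The passage time is $\int_{|E|/r}^r\rho(\xi,E/\xi)\,d\xi/\xi$, with $r$ small and fixed. Integrating the Taylor series of $\rho$ gives
\[
\tau(E)=A_1(E)\ln(1/|E|)+A_2(E).
\]
Here $A_1,A_2$ are analytic and uniformly bounded near zero, and $A_1(0)$ is bounded below by a positive constant. Therefore $|\tau'|$ is of order $1/|E|$, and $|\tau''|\lesssim E^{-2}$. The derivative of $\tau^3/|\tau'|$ is $O(\ln^3(1/|E|))$, which is integrable. Together with Eq.~(\ref{eq:period}), this proves (a).

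\emph{Shadowing.} Put $c_0=c_1/9$, so that the error in Eq.~(\ref{eq:nf}) is at most $N^{-8}$. Discard the points whose energy is within $\delta=N^{-3}$ of a critical value. They have measure $O(N^{-2})$. Along $N$ steps of $T$ the energy changes by $O(N^{-7})$, so the remaining orbits stay at energies on which $|\nabla\HH|^2\gtrsim\delta$.

In the frame formed by the Hamiltonian vector field and $\nabla\HH/|\nabla\HH|^2$, the matrix $D\phi^s$ is triangular with unit diagonal. Its other entry grows at rate $O(|\nabla\HH|^{-2})$. Hence $\|D\Phi^n\|\lesssim(1+n)/\delta$ at those energies. Summing the effects of the one-step errors,
\[
|T^nz-\Phi^nz|\lesssim N^2\delta^{-1}N^{-8}=N^{-3}\qquad(n\le N).
\]
By invariance of area, the probability that some $u_n$ lies within $O(N^{-3})$ of $0\bmod2\pi$ is $O(N^{-2})$. Outside this event, the sums for $T$ and $\Phi$ differ by $O(N^{-2})$. Finally, the orbits of $\Phi$ obey the recurrence for $\tilde u_n$ up to $O(N^{-8})$, so Eq.~(\ref{eq:red}) holds for them.
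\end{proof}

\section{Sums over a random rotation}\label{sec:rot}

Let $f$ be the square wave $\chi$ or the sawtooth $\psi(x)=\{x\}-1/2$. We call a nonzero integer \emph{admissible} if it is odd, in the case of $\chi$, and always, in the case of $\psi$. Then $\hat f(k)$ is a constant times $1/k$ for admissible $k$, and zero otherwise.

Let $F$ be a periodic primitive of $f$, and put $\mu=\int_0^1\!\int_0^1|F(x)-F(x')|\,dx\,dx'$. Let $\varrho$ be the density of the coprime pairs $(a,b)\in\mathbb Z^2$ with $b$ admissible, and put $\sigma=\pi\varrho\mu$. For $\chi$ we can take $F$ to be the distance to the nearest integer, and for $\psi$ we can take $F=(x^2-x)/2$ on $[0,1]$. This gives
\begin{equation}
(\varrho,\mu,\sigma)=\Big(\frac4{\pi^2},\frac16,\frac2{3\pi}\Big)\ \text{ for }\chi,\qquad
(\varrho,\mu,\sigma)=\Big(\frac6{\pi^2},\frac1{24},\frac1{4\pi}\Big)\ \text{ for }\psi .
\end{equation}

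Fix $A\ge1$, on which the implied constants may depend. Let $V\ge1$, with $V=1$ if $f=\psi$. Let $x$ be uniform, and let $\alpha$ be independent of $x$, with a density $w$ on the circle such that
\begin{equation}\label{eq:w}
w=0\ \text{ outside } J=\{|\alpha-\tfrac14|\le A/V\},\qquad w\le AV,\qquad \operatorname{Var}w\le AV .
\end{equation}
For $V=1$ the arc $J$ is the whole circle. We put $N_*=N/V$ and $\ell(t)=1+\ln^+(N_*/t)$. We denote by $\mathcal C$ a standard Cauchy variable.

\begin{proposition}\label{prop}
(a) Let $|\hat g(k)|\le A/|k|$ for admissible $k$, and $\hat g(k)=0$ otherwise. Then, for all $t>0$,
\[
\PP(|S_Ng|>t)\lesssim\ell(t)/t .
\]
The function $g$ may be random, provided $x$ is uniform given $(\alpha,g)$. The bound on $\operatorname{Var}w$ is not needed here.

(b) If $\Lambda=\ln(N_*/t)$ satisfies $1\le\Lambda\le t$, then
\[
\PP(|S_Nf|>t)=\frac{2\sigma}{\pi}\,\frac{\Lambda}{t}\Big[1+O\big(\Lambda^{-1}+(\Lambda/t)^{1/10}\big)\Big].
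\]

(c) If $N_*\to\infty$, with $V$ and $w$ allowed to vary, then $S_Nf/\ln N_*\to\sigma\mathcal C$ in distribution.
\end{proposition}

For $w\equiv1$, part (c) is Kesten's theorem \cite{Kesten}, with the constants of Refs.~\cite{BVV,Borda}. The decomposition into resonances below goes back to Kesten. The Poisson description and the separation of scales follow the ideas of Ref.~\cite{DF}. Our additions are the uniformity in $V$ and the tail formula, which rests on the one-big-jump principle familiar for independent heavy-tailed variables.

\subsection{Resonances}

For $b\ge1$, let $a_b$ be the integer nearest to $b\alpha$, and put $\beta_b=b\alpha-a_b$. Let $J^+=\{|\alpha-1/4|\le(A+1)/V\}$ and $c=1/(8A+8)$. For $\alpha\in J^+$ and any function $\phi\ge0$,
\begin{align}
|b\alpha-a|&\ge1/8&&\text{if } b\le cV,\ a/b\ne1/4,\label{eq:gap}\\
\int_{J^+}\phi(\beta_b)\,d\alpha&\lesssim V^{-1}\int\phi(\beta)\,d\beta&&\text{if } b>cV.\label{eq:avg}
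\end{align}
The first bound follows from $|b/4-a|\ge1/4$. The second holds because $J^+$ is covered by $O(b/V)$ periods of $\beta_b$. An admissible $b\le cV$ never gives $a/b=1/4$.

Given $h\ge16$, we call $b$ a \emph{resonance} if it is admissible and
\[
\gcd(a_b,b)=1,\qquad b\le N/h,\qquad|\beta_b|\le1/(hb).
\]
By Eq.~(\ref{eq:gap}), resonances satisfy $b>cV$. They therefore lie in $O(\ell(h))$ of the dyadic ranges $(Q,2Q]$, where $Q$ is a power of two.

Two resonances $b<b'$, with numerators $a,a'$, satisfy
\[
1\le|ab'-a'b|=|b\beta_{b'}-b'\beta_b|\le 2b'/(hb).
\]
Hence $b'\ge hb/2$. Now fix $a/b$ and a range $(Q,2Q]$ for $b'$. The integer $ab'-a'b$ takes at most $8Q/(hb)$ values. Each value fixes $b'$ modulo $b$, and so allows at most $2Q/b$ fractions $a'/b'$. Their resonance intervals have total length at most $32/(hb)^2$, which is $16/h$ times the length of the interval of $a/b$.

The resonance intervals of one dyadic range that meet $J$ have total length $O(1/(hV))$, and $w\le AV$. By induction, for any prescribed ranges,
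\begin{equation}\label{eq:tuples}
\EE\,\#\{\text{distinct resonances }b_1,\dots,b_k:\ Q_i<b_i\le2Q_i\}\lesssim(16/h)^k .
\end{equation}
In particular, the expected number of resonances is $O(\ell(h)/h)$, and that of pairs is $O(\ell(h)^2/h^2)$.

Every admissible $k\ge1$ can be written as $k=jb$, where $a_b/b$ is the reduced form of $a_k/k$. Then $\beta_k=j\beta_b$, and we call $b$ the root of $k$. As a function of $x$, $S_Ng$ has the Fourier coefficients
\[
\hat g(k)D(\beta_k),\qquad D(\beta)=\frac{e(N\beta)-1}{e(\beta)-1},\qquad |D(\beta_k)|\le\min(N,|\beta_b|^{-1}).
\]
By Parseval's identity, the harmonics whose root is not a resonance have squared $L^2$ norm $O(\Xi)$, where
\[
\Xi(\alpha)=\sum b^{-2}\min(N,|\beta_b|^{-1})^2
\]
is summed over the nonresonant roots. Equations (\ref{eq:gap}) and (\ref{eq:avg}) give
\begin{equation}\label{eq:Xi}
\EE\,\Xi\lesssim\sum_{b\le cV}\frac1{b^2}+\sum_{cV<b\le N/h}\frac hb+\sum_{b>N/h}\frac N{b^2}\lesssim h\,\ell(h).
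\end{equation}
For $t\geq16$, take $h=t$. A resonance exists with probability $O(\ell(t)/t)$. In its absence, Chebyshev's inequality and Eq.~(\ref{eq:Xi}) apply. This proves part (a), which is trivial for $t<16$.

For $f$ itself, the contribution of a resonance is described by
\begin{equation}\label{eq:G}
G_b=\frac{F(bx+N\beta_b)-F(bx)}{b\beta_b},\qquad|G_b|\le\min\Big(\frac Nb,\frac1{b|\beta_b|}\Big).
\end{equation}
Its Fourier coefficient at $jb$ is $\hat f(jb)\,[e(jN\beta_b)-1]/(2\pi ij\beta_b)$. When $|j\beta_b|<1/2$, this differs from the coefficient of $S_Nf$ by $O(1/|jb|)$. The other harmonics of $G_b$ have $L^2$ norm $O(1/b)$, and the sum of $1/b$ over the resonances is bounded because $b'\ge8b$. Consequently,
\begin{equation}\label{eq:dec}
S_Nf=\sum_{\text{resonances}}G_b+r,\qquad\EE\,r^2\lesssim h\,\ell(h).
\end{equation}

\subsection{Distribution of the fractions}

For an arc $I$, let $\nu_Q(I)$ be the sum of $b^{-2}$ over the reduced fractions $a/b\in I$ with admissible $b\in(Q,2Q]$.

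\begin{lemma}\label{lem:frac}
Divide the circle into $H$ equal arcs $I$, where $V^2\le H\le Q^2$. Then $\nu_Q(I)\le5/H$ for every arc, and
\[
V\sum_{I\cap J\ne\emptyset}\Big|\nu_Q(I)-\frac{\varrho\ln2}{H}\Big|\lesssim(H/Q^2)^{1/6}.
\]
\end{lemma}

\begin{proof}
The fractions are at least $1/(4Q^2)$ apart, which gives the first bound. The sum has $O(H/V)$ terms, and its arcs lie in $J^+$. Put $\Delta=(Q^2/H)^{1/4}$. By the first bound, we may assume $\Delta\ge8$.

Call $\alpha$ exceptional if $|b\alpha-a|<1/(\Delta\sqrt H)$ for some reduced $a/b$ with $b\le\sqrt H$. The fraction $1/4$ contributes a set of length at most $1/(\Delta V)$. By Eqs.~(\ref{eq:gap}) and (\ref{eq:avg}), the other fractions contribute $O(1/(\Delta V))$ inside $J^+$. So the arcs all of whose irrational points are exceptional add $O(1/\Delta)$ to the left-hand side.

In any other arc, choose an irrational $\alpha$ that is not exceptional. Take consecutive convergents $a_1/b_1$ and $a_2/b_2$ of $\alpha$ with $b_1\le\sqrt H<b_2$. Then $|b_i\alpha-a_i|<1/b_2$, and therefore $b_2<\Delta\sqrt H$.

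The vectors $(a_i,b_i)$ form a basis of $\mathbb Z^2$. For $X\le2Q$, the triangle $\{(a,b):0<b\le X,\ a/b\in I\}$ has area $X^2/(2H)$. In this basis its points have coordinates of size
\[
|ab_i-ba_i|\le2Q\big(b_i/H+|b_i\alpha-a_i|\big)\le4\Delta^3 .
\]
In any basis, admissibility of $b$ is a condition modulo 2. M\"obius inversion, with the perimeter bound for lattice points in a convex set, then counts
\[
\varrho X^2/(2H)+O(\Delta^3\ln\Delta)
\]
coprime admissible points in the triangle. Partial summation gives $H\nu_Q(I)=\varrho\ln2+O(\Delta^{-1}\ln\Delta)$. Both errors are $O(\Delta^{-2/3})$, as required.
\end{proof}

\subsection{Tails}

For $16\le t\le N_*$, let $\mathcal N(t)$ be the expected number of admissible $b$ with $\gcd(a_b,b)=1$ and $|G_b|>t$. By Eq.~(\ref{eq:G}), such a $b$ is a resonance for every $h\in[16,t]$.

Let $\Pi(s)$ be the probability that $|F(x')-F(x)|>s$, for independent uniform $x,x'$. It is nonincreasing, with integral $\mu$. For $n\le|\theta|\le n+1$, the threshold $s|\theta|$ lies between $sn$ and $s(n+1)$. Summing over $n$,
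\[
\int_{\mathbb R}\int_0^1\mathbf 1\{|F(x+\theta)-F(x)|>s|\theta|\}\,dx\,d\theta=2\mu/s+O(1).
\]
Take $\theta=N\beta_b$ and $s=tb/N$. For a given fraction $a/b$, the set of $(x,\alpha)$ on which $|G_b|>t$ thus has Lebesgue measure
\[
\frac{2\mu}{tb^2}+O\Big(\frac1{Nb}\Big).
\]
On this set, $\alpha$ is within $1/(tb^2)$ of $a/b$.

Consider a dyadic range with $V\le Q\le N/(2t)$, and apply Lemma~\ref{lem:frac} with $H=\lceil QV\rceil$. For $a/b\in I$, replace $w(\alpha)$ by its mean $w_I$ over $I$. The error is bounded by the oscillation of $w$ over $I$ and its two neighbors, and these oscillations sum to $O(V)$. The range therefore contributes
\[
\frac{2\mu\varrho\ln2}{t}+O\Big(\frac{(V/Q)^{1/6}}{t}+\frac{V}{Ht}+\frac QN\Big)
\]
to $\mathcal N(t)$. The errors sum to $O(1/t)$ over all these ranges. Only $O(1)$ other ranges contribute, each by $O(1/t)$ according to Eq.~(\ref{eq:tuples}). Hence
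\begin{equation}\label{eq:N}
\mathcal N(t)=\frac{2\sigma}{\pi t}\big[\ln(N_*/t)+O(1)\big].
\end{equation}

To prove part (b), put $\delta=(\Lambda/t)^{1/10}$. If $\delta$ is not small, the claim follows from (a). Otherwise take $h=\delta^4t$, so that $h\ge16$ and $\ell(h)\lesssim\Lambda\ln(1/\delta)$. By Eqs.~(\ref{eq:tuples}) and (\ref{eq:dec}),
\[
\PP(|r|>\delta t)+\EE\,\#\{\text{pairs of resonances}\}\lesssim\frac{h\ell(h)}{\delta^2t^2}+\frac{\ell(h)^2}{h^2}\lesssim\delta\,\frac\Lambda t .
\]
If $|r|\le\delta t$ and there is at most one resonance, then $S_Nf$ is within $\delta t$ of zero or of a single $G_b$. It follows that
\[
\mathcal N((1+\delta)t)-O(\delta\Lambda/t)\le\PP(|S_Nf|>t)\le\mathcal N((1-\delta)t)+O(\delta\Lambda/t).
\]
Equation (\ref{eq:N}) now gives (b).

\subsection{Limit law}

Put $L=\ln N_*$ and $h=\epsilon L$, with $\epsilon>0$ fixed. We show that the points
\[
(s,X,Y)=(Lb\beta_b,\ bx,\ N\beta_b)\in[-1/\epsilon,1/\epsilon]\times(\mathbb R/\mathbb Z)^2,
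\]
indexed by the resonances, converge to a Poisson process of intensity $\varrho\,ds\,dX\,dY$. By Eq.~(\ref{eq:avg}), the expected number of points with $s$ in an interval of length $\eta$ is $O(\eta)$. So no mass accumulates at the endpoints or at $s=0$.

By the method of factorial moments, it is enough to prove that
\begin{equation}\label{eq:mom}
\EE\sum_{b_1,\dots,b_k}\prod_{i=1}^k\gamma_i(Lb_i\beta_{b_i})\,e(l_ib_ix+m_iN\beta_{b_i})\longrightarrow\prod_{i=1}^k\Big(\mathbf 1_{l_i=m_i=0}\ \varrho\int\gamma_i\Big).
\end{equation}
The sum runs over distinct resonances, the $l_i,m_i$ are integers, and the $\gamma_i$ are smooth with compact support in $(-1/\epsilon,1/\epsilon)$. Constants may now depend on these data. Successive resonances have ratio at least $h/2\to\infty$. For large $L$, integration over $x$ therefore gives zero unless all $l_i=0$, which we now assume.

Split the sum according to the dyadic ranges $Q_1,\dots,Q_k$. By Eq.~(\ref{eq:tuples}), each tuple contributes $O(L^{-k})$. Assign to the index $i$ the scale $H_i=Q_i^2$ if $m_i=0$, and $H_i=NQ_i$ otherwise. With $Z=e^{\sqrt L}$, keep only the tuples in which the $Q_i$ are distinct, $VZ\le Q_i\le N/Z$, and any two scales differ by a factor of at least $Z^2$. This discards $O(L^{k-1/2})$ tuples, and keeps $(1+o(1))(L/\ln2)^k$.

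A kept tuple contributes $\int w\,\Theta_1\cdots\Theta_k\,d\alpha$, where
\[
\Theta_i(\alpha)=\sum_{a/b}\gamma_i\big(Lb(b\alpha-a)\big)\,e\big(m_iN(b\alpha-a)\big)
\]
is summed over the reduced fractions with admissible $b\in(Q_i,2Q_i]$. Its terms have disjoint supports, so $|\Theta_i|\lesssim1$ and $|\Theta_i'|\lesssim LH_i$.

Let $i$ have the largest scale, and divide the circle into $H=\lceil H_i/Z\rceil\ge V^2Z$ equal arcs. On each arc the other factors $\Theta_j$ are constant up to $O(L/Z)$. Replacing $w$ by its means $w_I$ costs $O(V/H)=O(1/Z)$. It remains to find the average of $\Theta_i$ over an arc $I$.

If $m_i\ne0$, integration by parts bounds the integral over $I$ of each term by $O(1/(NQ_i))$. At most $O(1+Q_i^2/H)$ terms meet $I$. The average is therefore $O(H/(NQ_i)+Q_i/N)=O(1/Z)$.

If $m_i=0$, each term has integral $(Lb^2)^{-1}\int\gamma_i$, and at most two supports are cut by the ends of $I$. The average is $H\nu_{Q_i}(I)L^{-1}\int\gamma_i+O(1/Z)$, and Lemma~\ref{lem:frac} applies.

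In both cases, $\Theta_i$ can be replaced in the integral by the constant $\mathbf 1_{m_i=0}\,(\varrho\ln2/L)\int\gamma_i$, with error $O(LZ^{-1/6})$. We repeat this for the remaining factors, in decreasing order of scale. Since $L^{k+1}Z^{-1/6}\to0$, summing over the tuples proves Eq.~(\ref{eq:mom}).

Now $G_b/L=[F(X+Y)-F(X)]/s$. The characteristic function of $\sum G_b/L$ therefore converges to
\[
\exp\Big(-\varrho\int_{-1/\epsilon}^{1/\epsilon}\!ds\int_0^1\!\!\int_0^1\Big[1-\cos\frac{\xi\,(F(X')-F(X))}{s}\Big]dX\,dX'\Big).
\]
As $\epsilon\to0$ this tends to $e^{-\sigma|\xi|}$, because $\int_{\mathbb R}[1-\cos(a/s)]\,ds=\pi|a|$. By Eq.~(\ref{eq:dec}), $\EE(r/L)^2\lesssim\epsilon$, with a constant independent of $\epsilon$. Letting $L\to\infty$ and then $\epsilon\to0$ proves (c), and completes the proof of Proposition~\ref{prop}.

\section{Limit distributions}\label{sec:lim}

We now return to the web map.

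\begin{theorem}\label{th:limit}
(a) Fix a small $K$, and let $\mathcal K_0,\mathcal K_1$ be as in Lemma~\ref{lem:kam}. For initial conditions uniform in $\mathcal K_0$, $y/\ln N\to\frac23\mathcal C$ in distribution as $N\to\infty$. For every initial condition in $\mathcal K_1$, $y$ remains bounded.

(b) For initial conditions uniform on the torus, let $K\to0$ and $NK\to\infty$ in any manner. Then the law of $y/\ln(NK)$ converges to
\begin{equation}\label{eq:limit}
\frac12\,\delta_0+\frac12\cdot\frac{2/3}{\pi\,(z^2+4/9)}\,dz .
\end{equation}
\end{theorem}

\begin{proof}
(a) On each circle, $g$ is smooth with zero mean and $\alpha$ is Diophantine. Hence $g$ is a smooth coboundary, and $S_Ng$ is bounded. By Eq.~(\ref{eq:red}), only the term $-\pi S_N\chi$ on $\mathcal K_0$ remains. The density of $\alpha$ can be approximated in $L^1$ by densities of bounded variation. Proposition~\ref{prop}(c) applies to these, with $V=1$ and $A$ large. An $L^1$ error in the density changes any probability by at most the same amount, so the limit is $\pi\sigma\mathcal C=\frac23\mathcal C$.

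(b) Fix $\varepsilon$ in Lemma~\ref{lem:kam}, and take $V=1/K$. On both sets, Proposition~\ref{prop}(a) gives
\[
\PP\big(K|S_Ng|>\delta\ln(NK)\big)\lesssim K/\delta\to0
\]
for each $\delta>0$. On $\mathcal K_0$, the density of $\alpha$ is within $o(1)$ in $L^1$ of one that satisfies Eq.~(\ref{eq:w}). By Proposition~\ref{prop}(c) and Eq.~(\ref{eq:red}), $y/\ln(NK)$ tends to $\frac23\mathcal C$ on $\mathcal K_0$ and to zero on $\mathcal K_1$. Each set has measure within $\varepsilon$ of $1/2$, and $\varepsilon$ is arbitrary.
\end{proof}

The condition $NK\to\infty$ cannot be weakened. If $NK$ stays bounded, Lemma~\ref{lem:int} and Proposition~\ref{prop}(a) show that $y$ is bounded in probability.

Part (a) also shows that, at fixed small $K$ and on the whole torus, no rescaling $(y-c_N)/d_N$ converges to a $q$-Gaussian. Along a subsequence with $d_N\to\infty$, the set $\mathcal K_1$ concentrates at a point. Along a subsequence with $d_N$ bounded, the mass of $\mathcal K_0$ escapes to infinity.

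The same reasoning answers the question of Ref.~\cite{BVV} for the standard map, $p'=p+K\sin\theta$, $\theta'=\theta+p'$.

\begin{corollary}\label{cor:std}
Consider a set of positive area formed by invariant graphs $p=p(\theta)$ of the standard map, each smoothly conjugate to a Diophantine rotation. Suppose that the rotation number has an absolutely continuous distribution on this set. Then, with $\theta_n\in[0,2\pi)$,
\[
\frac1{\ln N}\sum_{n<N}(\theta_n-\pi)\to\tfrac12\,\mathcal C\qquad\text{in distribution.}
\]
\end{corollary}

For small $K$, the KAM theorem provides such sets, with measure tending to one \cite{Shang,Poschel}.

\begin{proof}
Choose the angle $x$ to vanish at $\theta=0$. Then $\theta-\pi=2\pi\psi(x)+g(x)$, with $g$ smooth and periodic. The involution $(\theta,p)\mapsto(-\theta,p+K\sin\theta)$ conjugates the map to its inverse, and fixes the point of the graph at $\theta=0$. By minimality it preserves the graph, and hence its invariant measure. So $\theta-\pi$ and $g$ have zero mean, and $S_Ng$ is bounded. As in Theorem~\ref{th:limit}(a), the limit is $2\pi\sigma\mathcal C$, now with $\sigma=1/(4\pi)$.
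\end{proof}

\section{Finite-time tails and the $q$-index}\label{sec:q}

At finite $N$, the tails are not those of the limit distribution.

\begin{theorem}\label{th:tail}
Let $K$ be small and $N\le e^{c_0/K}$, with initial conditions uniform on the torus. If $\Lambda=\ln(NK/t)$ satisfies $1\le\Lambda\le t$, then
\begin{equation}\label{eq:tail}
\PP(|y|>t)=\frac{2}{3\pi}\,\frac{\ln(NK/t)}{t}\Big[1+O\big(\Lambda^{-1}+(\Lambda/t)^{1/10}+K^{1/2}\big)\Big],
\end{equation}
with an absolute implied constant.
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:int}, and Proposition~\ref{prop} with $V=1/K$ in each cell. The exceptional set has measure $O(N^{-2})$, which is $O(K\Lambda/t)$ since $t\le NK$. Equation (\ref{eq:red}) and Proposition~\ref{prop}(a) give $\PP(|y|>t)\lesssim\Lambda/t$. We may thus assume that $\delta=K^{1/2}+(\Lambda/t)^{1/10}$ is small.

Then the bounded term in Eq.~(\ref{eq:red}) is smaller than $\delta t$. Also, by Proposition~\ref{prop}(a),
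\[
\PP\big(\tfrac K2|S_Ng|>\delta t\big)\lesssim\frac{K\Lambda}{\delta t}\le K^{1/2}\frac\Lambda t .
\]
Up to these errors, $\PP(|y|>t)$ lies between the two probabilities $\PP(\iota=1,\ \pi|S_N\chi|>(1\pm2\delta)t)$. The cell $\iota=1$ has measure $1/2+O(K^{1/2})$. By Proposition~\ref{prop}(b), both probabilities equal
\[
\frac12\cdot\frac{2\sigma}{\pi}\cdot\frac{\pi\Lambda}{t}\,\big[1+O(\Lambda^{-1}+\delta)\big],
\]
with $\sigma=2/(3\pi)$.
\end{proof}

The numerator in Eq.~(\ref{eq:tail}) has a simple meaning. A value larger than $t$ is typically caused by one resonance, whose denominator lies between $1/K$ and $N/t$. Each dyadic range of denominators contributes equally, and fewer ranges are available as $t$ grows. The tail thus decays slightly faster than $1/t$.

A $q$-Gaussian with $1<q<3$ has tail probability of order $t^{-s}$, with $q=(3+s)/(1+s)$. Given $0<\theta_1<\theta_2<1$, put $t_j=(NK)^{\theta_j}$. We define the apparent index on this window by
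\[
\frac{\PP(|y|>t_1)}{\PP(|y|>t_2)}=\Big(\frac{t_2}{t_1}\Big)^{s},\qquad q_{\rm eff}=\frac{3+s}{1+s}.
\]

\begin{corollary}\label{cor:q}
For small $K$, large $NK$ and $N\le e^{c_0/K}$,
\begin{equation}\label{eq:qeff}
q_{\rm eff}=2-\frac{\ln[(1-\theta_1)/(1-\theta_2)]+O\big(K^{1/2}+1/\ln(NK)\big)}{2(\theta_2-\theta_1)\ln(NK)} .
\end{equation}
For the integrable standard map the same formula holds as $N\to\infty$, with $N$ in place of $NK$ and without the term $K^{1/2}$.
\end{corollary}

\begin{proof}
At $t_j$ we have $\Lambda=(1-\theta_j)\ln(NK)$. Taking logarithms in Eq.~(\ref{eq:tail}) shows that $s-1$ is twice the fraction in Eq.~(\ref{eq:qeff}). Then use $q_{\rm eff}=2-(s-1)/2+O((s-1)^2)$. For the integrable standard map, the sum is $2\pi S_N\psi$ with $w\equiv1$, and Proposition~\ref{prop}(b) replaces Theorem~\ref{th:tail}.
\end{proof}

On the central window $\theta_1=1/4$, $\theta_2=3/4$, the leading terms are
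\[
q_{\rm eff}\simeq2-\frac{\ln3}{\ln(NK)} .
\]
This equals $1.92$ for the values $K=0.1$, $N=2^{23}$ of Ref.~\cite{RTBT}. For the integrable standard map with $N=2^{22}$, as in Ref.~\cite{TT}, it equals $1.93$. To bring it within $0.01$ of 2 would require $NK>3^{100}$.

These figures are evaluations of the leading term only. We have not estimated the constants in the errors, nor how small $K$ must be. Moreover, $q_{\rm eff}$ depends on the window, and a fit to a histogram is a different estimator. The comparison therefore indicates the sign and size of the reported deviation from 2, and is not a derivation of its last digit.

\section*{Conclusions}

For small $K$, the two cells of the web map behave differently. Around $(\pi,\pi)$, the sums on KAM circles are bounded. Around the origin, the circles cross the line where $u$ jumps by $2\pi$, and the sums follow a Cauchy law of scale $\frac23\ln(NK)$. This gives the mixture (\ref{eq:limit}), throughout the regime $K\to0$, $NK\to\infty$. The invariant graphs of the standard map also give a Cauchy law. The two maps thus do share a $q$-index, as Ref.~\cite{RTBT} suggested, and its limiting value is $q=2$.

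At finite times the tail carries the factor $\ln(NK/t)$, which lowers the apparent index by an amount of order $1/\ln(NK)$. For a given window, this correction has the same form for the web map and for the integrable standard map. It varies so slowly that runs of comparable length give nearly the same index, which offers an explanation for the recurrence of the value $1.935$.

Our results do not cover the chaotic sea at intermediate or large $K$. They also leave open the behavior, at fixed $K$ and beyond exponentially long times, of the small set outside the KAM circles.

\end{document}
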